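\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\op}{\operatorname}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\CH}{\op{CH}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}

\title{Special reductive groups over an arbitrary base scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group scheme is called special if its torsors are locally trivial in the Zariski topology. Over a field, special reductive groups were classified by Grothendieck, Huruguen and Merkurjev. We classify them over an arbitrary base scheme. The main step is to prove that a flat group scheme of finite presentation is special as soon as its fibres are. We also show that a reductive group is special exactly when its underlying scheme is, locally on the base, a retract of an open subscheme of an affine space, and exactly when its pointwise trivial torsors are Zariski locally trivial.
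\end{abstract}

\section{Introduction}

Let $S$ be a scheme and $G$ a flat group scheme of finite presentation over $S$. We call $G$ \textbf{special} if every fppf $G$-torsor over every $S$-scheme is trivial locally in the Zariski topology. The basic examples are $\mathbb G_a$, $\GL_n$, $\SL_n$ and $\Sp_{2n}$. The notion goes back to Serre \cite{Se}, and Grothendieck \cite{Gr} determined the special groups over an algebraically closed field. When $S$ is the spectrum of a field $k$, Reichstein and Tossici \cite{RT} showed that it is enough to require $H^1(K,G)=1$ for all field extensions $K$ of $k$. For reductive groups this property is described by the following result of Huruguen \cite[Theorems 1.2 and 5.1]{H}, in which the case of tori is due to Colliot-Th\'el\`ene. We write $G'$ for the derived subgroup, $Z_G$ for the center, $G_{\ad}=G/Z_G$ for the adjoint group and $C_G=G/G'$ for the coradical.

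\begin{thm}[Huruguen]\label{hur}
A reductive group $G$ over a field $k$ is special if and only if:
\begin{enumerate}[(1)]
\item $G'\simeq\prod_{i=1}^r R_{K_i|k}(H_i)$, with $K_i|k$ finite separable and $H_i$ equal to $\Sp_{2n_i}$ or to $\SL_1(A_i)$ for a central simple $K_i$-algebra $A_i$;
\item $C_G$ is special, that is, a direct factor of a quasitrivial torus;
\item for every field $K\supset k$, the group $H^1(K,Z_{G'})$ is generated by the image of $G_{\ad}(K)$ and the kernel of $H^1(K,Z_{G'})\to H^1(K,Z_G)$.
\end{enumerate}
\end{thm}

Merkurjev \cite{M} later improved this to an explicit classification. We shall use the following explicit substitute for (3), for which we claim no novelty; it is justified in Proposition \ref{explicit}. Assume (1), let $L$ be a finite extension of $k$ in a separable closure $k_s$, and put $\Gamma_L=\op{Gal}(k_s|L)$. The group $G'_L$ has a decomposition of the same kind, indexed by the field factors $L_j$ of $\prod_iK_i\otimes_kL$. Let $m_j$ and $d_j$ be the degree and the index of the central simple $L_j$-algebra in the $j$-th factor. For a symplectic factor put $m_j=2$ and $d_j=1$. Let $\pi_1(G)$ be the quotient of the cocharacter lattice of a maximal torus by the coroot lattice. The condition is:
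\begin{itemize}
\item[$(3')$] \emph{for $L=K_1,\dots,K_r$, the following composite is surjective:}
\[\pi_1(G)^{\Gamma_L}\longrightarrow\pi_1(G_{\ad})^{\Gamma_L}=\bigoplus_j\Z/m_j\longrightarrow\bigoplus_j\Z/d_j .\]
\end{itemize}

In this paper we remove the assumption that the base is a field. Recall that a ring $B$ is \textbf{local-global} \cite{EG} if a polynomial over $B$, in any number of variables, takes a unit value on $B$ whenever it does so on each $B_{\mathfrak m}$. Semilocal rings are local-global. Our classification is as follows.

\begin{thm}\label{main}
Let $S$ be any scheme and $G$ a reductive group scheme over $S$. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $G$ is special.
\item $H^1(B,G)=1$ for every local-global ring $B$ over $S$.
\item Every fibre of $G$ satisfies $(1)$, $(2)$ and $(3')$.
\item For every ring $B$ over $S$ and every ideal $I$ contained in the Jacobson radical of $B$, the map $G(B)\to G(B/I)$ is surjective.
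\item For every affine open $\Spec R\subset S$, the $R$-scheme $G_R$ is a retract of a principal open subscheme of an affine space over $R$.
\item $\CH^j(G_K)=0$ for every $j>0$ and every field $K$ over $S$.
\item A $G$-torsor over an $S$-scheme $X$ is Zariski locally trivial as soon as it is trivial over all the residue fields of $X$.
\end{enumerate}
If $S$ is regular, it suffices to check (c) at the generic points of $S$.
\end{thm}

Conditions (d), (e) and (f) involve neither torsors nor the group law. Condition (g) says that torsors for the Nisnevich topology are torsors for the Zariski topology. As far as we know, these characterizations are new even over a field, except for (f) over an algebraically closed field, which is Grothendieck's. The last assertion of the theorem fails for normal $S$.

The implication from (c) to (a) is not a matter of spreading out Theorem \ref{hur}. Over the local ring of a nodal curve there are special groups of outer type A, special tori which are not direct factors of quasitrivial tori, and special tori with no faithful representation. Our proof uses no structure theory, and gives the following.

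\begin{thm}\label{fibres}
Let $S$ be any scheme and $G$ a flat group scheme of finite presentation over $S$. Then $G$ is special if and only if all its fibres are special. In that case, for every $G$-torsor $E$ over a ring $B$ over $S$:
\begin{enumerate}[(i)]
\item $E(B)\to E(B/I)$ is surjective if $I$ is contained in the Jacobson radical;
\item $E$ is trivial if $B$ is local-global.
\end{enumerate}
\end{thm}

The closest earlier result is \cite[Theorem 1.1]{RT}, which treats a group defined over a field $k$ and semilocal rings containing $k$. We use it for the fibres.

\medskip

Section \ref{prelim} collects the results that we quote and introduces neighbourhood retracts. In Section \ref{secfib} we prove a lifting theorem for smooth morphisms and deduce Theorem \ref{fibres}. Section \ref{secvar} shows that, over a field, conditions (f) and (g) force a reductive group to be special. Theorem \ref{main} is proved in Section \ref{secclass}, and Section \ref{sectori} is devoted to tori.

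\medskip

We close with the non-reductive case. Theorem \ref{fibres} reduces it entirely to the case of a field. Moreover (a), (b), (d), (e) and (g) remain equivalent for any flat affine group of finite presentation when the residue fields of $S$ are perfect, see Section \ref{arb}. For a non-reductive affine group over an imperfect field we prove that (a) implies (d), (e) and (g), but we do not prove the converse.

\section{Preliminary results}\label{prelim}

A \textbf{Zariski pair} $(B,I)$ is a ring $B$ with an ideal $I$ contained in its Jacobson radical. A torsor under a flat group scheme of finite presentation is an algebraic space of finite presentation \cite[Tag 04SK]{St}, which is smooth if the group is. This is our only reason for using algebraic spaces. For Theorem \ref{main}, affine schemes suffice in Section \ref{secfib}.

\begin{prop}\label{glue}
Let $X$ be an algebraic space of finite presentation over a ring $B$. Let $f\in B$, and let $A$ be the henselization of $B$ along $fB$.
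\begin{enumerate}[(1)]
\item The functor of points of $X$ commutes with filtered colimits of $B$-algebras.
\item If $A_1\to A_0\leftarrow A_2$ are maps of $B$-algebras and one of them is surjective, then $X(A_1\times_{A_0}A_2)=X(A_1)\times_{X(A_0)}X(A_2)$.
\item If $X$ is smooth, then $X(A)\to X(A/fA)=X(B/fB)$ is surjective.
\item Points of $X(A)$ and $X(B_f)$ with the same image in $X(A_f)$ come from a point of $X(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is standard, (2) is \cite[Theorem 4.2.1]{TT}, and (3) is \cite[Proposition 2.1.4 and Example 2.1.5]{BC}. In (4) we may, by (1), replace $A$ by an \'etale $B$-algebra $B'$ with $B'/fB'=B/fB$. Then $\Spec B'$ and $\Spec B_f$ form an \'etale cover of $\Spec B$, and $\Spec(B'\otimes_BB')$ is the union of two open subsets, the diagonal and the locus where $f$ is invertible. Hence the two points glue.
\end{proof}

\begin{defi}
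An algebraic space $X$ over a ring $R$ is a \textbf{neighbourhood retract} if there are a principal open subscheme $D(\phi)\subset\mathbb A^n_R$ and $R$-morphisms $i:X\to D(\phi)$ and $r:D(\phi)\to X$ with $r\circ i=\mathrm{id}$.
\end{defi}

This property is stable under base change. The next statement is a global variant of Saltman's lifting criterion for retract rationality \cite{Sa}; see also \cite{GS}.

\begin{prop}\label{saltman}
An affine $R$-scheme $X$ of finite presentation is a neighbourhood retract if and only if $X(B)\to X(B/I)$ is surjective for every Zariski pair of $R$-algebras.
\end{prop}

\begin{proof}
Let $X$ be a neighbourhood retract and $x\in X(B/I)$. Lift $i(x)$ to $b\in B^n$. Then $\phi(b)$ is a unit, and $r(b)$ lifts $x$. Conversely, write $X=\Spec R[t]/J$, with $t=(t_1,\dots,t_n)$. The identity of $X$ lifts to a point of $X$ with values in $(1+J)^{-1}R[t]$, hence in $R[t][1/\phi]$ for some $\phi\in1+J$. This is the required retraction.
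\end{proof}

We quote two results on torsors. The first is \cite[Theorem 1.1 and Proposition 2.3]{RT}. The second is due to Nisnevich \cite{Ni}; see \cite[Theorem 1]{Guo} for a complete proof.

\begin{thm}\label{rt}
Let $G$ be a group scheme of finite type over a field $k$ whose torsors over all field extensions of $k$ are trivial. Then $G$ is smooth, affine and connected, and its torsors over local $k$-algebras are trivial.
\end{thm}

\begin{thm}\label{nis}
Over a discrete valuation ring, a generically trivial torsor under a reductive group scheme is trivial.
\end{thm}

\begin{prop}\label{specret}
A special group $G$ over a field $k$ is a neighbourhood retract.
\end{prop}

\begin{proof}
By Theorem \ref{rt} we can embed $G$ in $\GL_n$, and the torsor $\GL_n\to\GL_n/G$ is trivial over an affine open neighbourhood $U$ of the base point. The preimage $W\simeq U\times G$ of $U$ is an affine open subscheme of $\mathbb A^{n^2}_k$. Its complement therefore has pure codimension one, so $W$ is principal. As $U$ has a rational point, $G$ is a retract of $W$.
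\end{proof}

\section{The fibres of a special group scheme}\label{secfib}

\subsection{A lifting theorem for smooth morphisms}

The following result is a form of Hensel's lemma in which the pair need not be henselian.

\begin{thm}\label{lift}
Let $(B,I)$ be a Zariski pair and $X$ a smooth algebraic space of finite presentation over $B$. Suppose that, for every prime $\mathfrak p\not\supset I$, the fibre $X_{\kappa(\mathfrak p)}$ is a neighbourhood retract over $\kappa(\mathfrak p)$. Then $X(B)\to X(B/I)$ is surjective.
\end{thm}

\begin{proof}
Suppose that $x_0\in X(B/I)$ does not lift. Consider the ideals $J\subset I$ such that $x_0$ does not lift to $X(B/J)$. By Proposition \ref{glue}(1), the union of a chain of such ideals is again one. So there is a maximal such $J$, and we replace $B$ by $B/J$. Now $I\neq0$, and $x_0$ lifts to $X(B/fB)$ for every nonzero $f\in I$. Since $X$ is smooth, no such $f$ is nilpotent.

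Choose a nonzero $g\in I$. The ring $B_g$ is nonzero. It is also reduced: if $b/g^m$ is nilpotent, then $gb$ is a nilpotent element of $I$, so it vanishes. Let $\mathfrak p$ be a minimal prime of $B$ not containing $g$. Then
\[\kappa(\mathfrak p)=B_{\mathfrak p}=\varinjlim_{h\notin\mathfrak p}B_{gh}.\]
The data $(\phi,i,r)$ for $X_{\kappa(\mathfrak p)}$, and the relation $r\circ i=\mathrm{id}$, descend to $B_f$ for some $f=gh$. This $f$ is a nonzero element of $I$, so $x_0$ lifts to $X(B/fB)$. By Lemma \ref{principal} below it lifts to $X(B)$, a contradiction.
\end{proof}

\begin{lem}\label{principal}
Let $f$ lie in the Jacobson radical of $B$, and let $X$ be a smooth algebraic space of finite presentation over $B$. If $X_{B_f}$ is a neighbourhood retract over $B_f$, then $X(B)\to X(B/fB)$ is surjective.
\end{lem}

We lift to the henselization, move the lift until it is defined over $B_f$, and glue. This is the pattern of Nisnevich's use of weak approximation in \cite{Ni}. The rescaling of variables which makes the move integral is borrowed from Quillen's patching argument \cite{Q} and Gromov's localization of sprays \cite{Gro}.

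\begin{proof}[Proof of Lemma \ref{principal}]
Fix data $(\phi,i,r)$ over $B_f$, with $\phi$ a polynomial in $n$ variables. Let $A$ be the henselization of $B$ along $fB$. The element $f$ lies in the Jacobson radical of $A$, and $A=B+f^mA$ for all $m$. The map $B\to A$ is faithfully flat, because it is flat and every maximal ideal of $B$ contains $f$.

Let $x_0\in X(B/fB)$. By Proposition \ref{glue}(3) it lifts to $x\in X(A)$. Put $a=i(x_{A_f})\in A_f^n$, so that $\phi(a)$ is a unit of $A_f$.

\medskip

We first put $x$ in a family. Let $v=(v_1,\dots,v_n)$ be variables, and set
\[\psi(v)=\phi(a+v)/\phi(a)\in A_f[v],\qquad P=A\times_{A_f}A_f[v],\]
where $A_f[v]\to A_f$ is evaluation at $0$. As $\psi(0)=1$, the pair $\Psi=(1,\psi)$ belongs to $P$. Since localization is exact,
\[P[1/\Psi]=A\times_{A_f}A_f[v][1/\psi].\]
The point $r(a+v)\in X(A_f[v][1/\psi])$ takes the value $r(a)=x_{A_f}$ at $v=0$. By Proposition \ref{glue}(2), it glues with $x$ to a point $\xi\in X(P[1/\Psi])$.

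For $N\geq0$, map the polynomial ring $A[w]=A[w_1,\dots,w_n]$ to $P$ by $w\mapsto(0,f^{-N}v)$. These maps identify $P$ with the colimit of the system
\[A[w]\to A[w]\to\cdots,\qquad w\mapsto fw.\]
Indeed, the coefficients of the constant monomial have colimit $A$, and those of any other monomial have colimit $A_f$. By Proposition \ref{glue}(1), for large $N$ the element $\Psi$ comes from some $\Psi_N\in A[w]$, and $\xi$ comes from some $\xi_N\in X(A[w][1/\Psi_N])$. By construction $\Psi_N(0)=1$ and $\xi_N(0)=x$, while after inverting $f$ we have
\[\Psi_N(w)=\psi(f^Nw),\qquad\xi_N(w)=r(a+f^Nw).\]

\medskip

We now choose a member of the family. Since $A=B+f^mA$ for all $m$, there are $b\in B_f^n$ and $c\in(fA)^n$ such that $b=a+f^Nc$ in $A_f^n$. The element $\Psi_N(c)$ lies in $1+fA$, so it is a unit. Thus $x'=\xi_N(c)\in X(A)$ is defined, and it reduces to $x_0$ modulo $f$. The element $\phi(b)\in B_f$ becomes the unit $\phi(a)\Psi_N(c)$ in $A_f$. By faithful flatness it is a unit of $B_f$. So $r(b)\in X(B_f)$ is defined, and it has the same image as $x'$ in $X(A_f)$. By Proposition \ref{glue}(4), $x'$ comes from a point of $X(B)$, which lifts $x_0$.
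\end{proof}

\subsection{The fibre criterion}

\begin{proof}[Proof of Theorem \ref{fibres}]
If $G$ is special, so are its fibres. Assume conversely that the fibres are special. They are smooth by Theorem \ref{rt}, so $G$ is smooth. Let $E$ be a $G$-torsor over $B$. Each fibre $E_{\kappa(\mathfrak p)}$ is isomorphic to $G_{\kappa(\mathfrak p)}$, hence is a neighbourhood retract by Proposition \ref{specret}. Theorem \ref{lift} now gives (i).

Applying (i) to a local ring and its maximal ideal, we see that $E(B_{\mathfrak p})\neq\emptyset$ for every prime $\mathfrak p$. As $E$ is of finite presentation, it is Zariski locally trivial. So $G$ is special.

For (ii), choose $g_1,\dots,g_m$ generating the unit ideal of $B$ with $E(B_{g_j})\neq\emptyset$ for all $j$. Write $\prod_jB_{g_j}=B[t]/J$, with $t=(t_1,\dots,t_n)$. By (i), $E$ has a point over $(1+J)^{-1}B[t]$. This gives $\phi\in1+J$ and a $B$-morphism $D(\phi)\to E$. For each maximal ideal $\mathfrak m$ there is a $B$-algebra map $B[t]/J\to B_{\mathfrak m}$, so $\phi$ takes the value $1$ on $B_{\mathfrak m}$. If $B$ is local-global, it follows that $D(\phi)$ has a $B$-point, and so does $E$.
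\end{proof}

\section{The underlying variety of a special reductive group}\label{secvar}

Throughout this section the base is a field $k$.

\subsection{Pointwise trivial torsors}

A torsor is \textbf{pointwise trivial} if it is trivial over every residue field of its base.

\begin{prop}\label{pinch}
Let $G$ be an affine group scheme of finite type over $k$. If every pointwise trivial $G$-torsor over a local $k$-algebra is trivial, then $G$ is a neighbourhood retract.
\end{prop}

\begin{proof}
We use Proposition \ref{saltman} and Milnor patching. Let $(B,I)$ be a Zariski pair of $k$-algebras with $B\neq0$, and let $g\in G(B/I)$. The ring $R=k+I=k\times_{B/I}B$ is local with maximal ideal $I$, and $R_f=B_f$ for every $f\in I$.

Embed $G$ in $\GL_n$, let $\pi:\GL_n\to X=\GL_n/G$ be the projection, and lift $g$ to $\tilde g\in\GL_n(B)$. The point $\pi(\tilde g)$ is congruent to the base point modulo $I$. By Proposition \ref{glue}(2) it comes from a point $x\in X(R)$ which reduces to the base point of $X(k)$. The torsor $\pi^{-1}(x)$ is trivial over $k$ and over $B$, so it is pointwise trivial on $\Spec R$. Hence $x=\pi(u)$ for some $u\in\GL_n(R)$. The reduction of $u$ lies in $G(k)$. Multiplying $u$ on the right by the inverse of this reduction, we may assume $u\equiv1$ modulo $I$. Then $u^{-1}\tilde g$ lies in $G(B)$ and lifts $g$.
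\end{proof}

\subsection{Chow groups}

\begin{prop}\label{chow}
Let $G$ be a reductive group over $k$ such that $\CH^j(G_L)=0$ for all $j>0$ and all fields $L\supset k$. Then $G$ is special.
\end{prop}

The new point is Lemma \ref{index} below, which produces zero-cycles of degree one on all torsors. Passing from these to rational points is a case of Serre's question on zero-cycles; compare \cite{Bh} in characteristic different from $2$, and the application to a conjecture of Serre in the published version of \cite{H}. We include an argument valid in every characteristic. Its hermitian forms are essentially those of \cite[Lemma 3.3]{H}.

\begin{proof}
By Lemma \ref{index}, every $G$-torsor over a field is split by finite extensions whose degrees have greatest common divisor $1$. These extensions can be taken separable, since on a smooth variety the greatest common divisor of the degrees of closed points is attained by separable points \cite[Theorem 9.2]{GLL}.

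\medskip

We first show that $G$ satisfies condition (1) of Theorem \ref{hur}. By Grothendieck \cite{Gr}, a reductive group over an algebraically closed field has Chow ring $\Z$ if and only if its derived subgroup is a product of groups $\SL_n$ and $\Sp_{2n}$. Thus $G'=\prod_iR_{K_i|k}(H_i)$, with $H_i$ absolutely simple and simply connected of type A or C \cite[\S26]{KMRT}. Suppose that some $H=H_i$ is of outer type $\mathrm A_{n-1}$ with $n\geq3$, or nonsplit of type $\mathrm C_n$ with $n\geq2$.

Over a suitable field $K\supset K_i$, the group $H$ becomes the special unitary group of a hermitian form $h$ of rank $n$ over a division algebra $D$. Here $D$ is a separable quadratic extension of $K$ in the first case and a quaternion algebra in the second, with its canonical involution. In the first case take the function field of the Weil restriction of the Severi--Brauer variety of the underlying algebra. In the second take the function field of its variety of right ideals of reduced dimension $2$, over which the index becomes exactly $2$ \cite{SV}. Over $K'=K(t_1,\dots,t_{n-1})$ consider the following forms of rank $n$, where $\delta\in K^*$ represents the determinant of $h$:
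\begin{align*}
h_0&=\langle1,-1,1,\dots,1,-\delta\rangle,&h_1&=\langle t_1,\dots,t_{n-1},\delta t_1\cdots t_{n-1}\rangle&&\text{(type A)},\\
h_0&=\langle1,-1,1,\dots,1\rangle,&h_1&=\langle1,t_1,\dots,t_{n-1}\rangle&&\text{(type C)}.
\end{align*}
Their special unitary groups are the twists of $H$ by two $H$-torsors over $K'$ \cite[\S29.D]{KMRT}. The quadratic form $h_0(x,x)$ is isotropic. The quadratic form $h_1(x,x)$ is anisotropic, because for a vector $x$ with polynomial coordinates the leading monomials of its nonzero terms have distinct exponents modulo $2$.

The group $H$ is a direct factor of $G'_{K_i}$, and the two induced $G$-torsors are both split by some extension $K''|K'$ of odd degree. As $H_{\ad}$ is a direct factor of $(G_{\ad})_{K_i}$, both twists become isomorphic to $H$ over $K''$. But the first is isotropic, while the second stays anisotropic by Springer's theorem on odd degree extensions \cite[Corollary 18.5]{EKM}. This contradiction proves (1).

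\medskip

Now let $K\supset k$ be any field and $\xi\in H^1(K,G)$. Choose finite separable extensions $L_1,\dots,L_m$ of $K$ which split $\xi$ and whose degrees have greatest common divisor $1$. By restriction and corestriction, the image of $\xi$ in $H^1(K,C_G)$ vanishes. So $\xi$ comes from $H^1(K,G')$.

For $A$ of degree $n$ over a field $M$, the map $H^1(M,\mu_n)\to H^1(M,\SL_1(A))$ is the projection $M^*/M^{*n}\to M^*/\op{Nrd}(A^*)$. Also, for a finite extension $M'|M$, we have the norm principle \cite[\S2.6]{GSz}:
\begin{equation}\label{np}\tag{$*$}
N_{M'|M}\bigl(\op{Nrd}(A_{M'}^*)\bigr)\subset\op{Nrd}(A^*).
\end{equation}
By (1) and Shapiro's lemma, the map $H^1(L,Z_{G'})\to H^1(L,G')$ is therefore surjective for every field $L\supset k$, and its kernel $N'(L)$ is a subgroup stable under corestriction in finite separable extensions. In particular $\xi$ is the image of some $z\in H^1(K,Z_G)$.

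Let $N(L)$ be the kernel of $H^1(L,Z_G)\to H^1(L,G)$. It is the image of $G_{\ad}(L)$, hence the image of $N'(L)$. So it too is a subgroup stable under corestriction. Since $z_{L_j}\in N(L_j)$, we get $[L_j:K]z\in N(K)$ for all $j$. Hence $z\in N(K)$, and $\xi$ is trivial.
\end{proof}

\begin{lem}\label{index}
Let $G$ be as in Proposition \ref{chow}, let $E$ be a $G$-torsor over a field $K\supset k$, and let $p$ be a prime. Then $E$ is split by a finite extension of degree prime to $p$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{index}]
We minimize over splitting fields, as in the theory of canonical $p$-dimension \cite{KM}. Put $F=K(E)$, a regular extension of $K$. Consider the fields $L\supset K$ which split $E$ and embed over $K$ in a finite extension $F'$ of $F$ of degree prime to $p$. The field $F$ is one of them. Choose one whose transcendence degree $d$ over $K$ is minimal. If $d=0$, then $F\otimes_KL$ is a subfield of $F'$, so $[L:K]$ is prime to $p$ and we are done. Suppose $d>0$.

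Let $V$ be an integral projective $K$-variety with function field $L$. The scheme $Y=\Spec(F\otimes_KL)$ is the generic fibre of $V_F\to V$, and also of $E_L\to E$. We view it as a subset of both $V_F$ and $E_L$, stable under generization and with the same local rings. The map $F\otimes_KL\to F'$ defines a point $z\in Y$. It is a closed point of $V_F$ of degree prime to $p$, and it has codimension $d$.

Since $E_L\simeq G_L$, we have $\CH^d(E_L)=0$. Restricting a rational equivalence to $Y$, we find points $y_j\in Y$ of codimension $d-1$ and functions $f_j\in\kappa(y_j)^*$ such that
\[[z]=\sum_j\op{div}(f_j)\quad\text{on }Y.\]
The closure of $y_j$ in $V_F$ is a projective curve over $F$. Let $C_j$ be its normalization. Principal divisors have degree zero, so
\[\sum_j\sum_{c\in C_j}\op{ord}_c(f_j)\,[F(c):F]=0.\]
The terms for which $c$ lies over $Y$ add up to $[F(z):F]$, which is prime to $p$. Hence some $C_j$ has a closed point $c$, of degree prime to $p$, which does not lie over $Y$.

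The morphism $C_j\to V$ is dominant and does not send $c$ to the generic point. So $\op{ord}_c$ is nontrivial on $L$, and $O=L\cap\mathcal O_{C_j,c}$ is a discrete valuation ring of $L$ containing $K$. Its residue field $L'$ embeds in $F(c)$ and has transcendence degree less than $d$ over $K$. By Theorem \ref{nis}, $E$ is trivial over $O$, hence over $L'$. This contradicts the choice of $L$.
\end{proof}

\section{Classification results}\label{secclass}

\subsection{The explicit condition over a field}

For completeness we derive the form of the classification over a field which is used in Theorem \ref{main}. See \cite{M} for the first explicit classification.

\begin{prop}\label{explicit}
A reductive group $G$ over a field $k$ is special if and only if it satisfies $(1)$, $(2)$ and $(3')$.
\end{prop}

\begin{proof}
By Theorem \ref{hur} we may assume (1) and (2). Let $\tilde H_i$ be $\GL_1(A_i)$ or $\op{GSp}_{2n_i}$, and put
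\[\tilde G=\prod_iR_{K_i|k}(\tilde H_i),\qquad Q=\prod_iR_{K_i|k}(\Gm).\]
The reduced norms and the multipliers define a surjection $\nu:\tilde G\to Q$ with kernel $G'$. The center $Z_{\tilde G}$ is isomorphic to $Q$.

Consider the sequence $1\to Z_{G'}\to Z_G\to C_G\to1$. The obstruction to extending the inclusion $Z_{G'}\to Z_{\tilde G}$ to $Z_G$ lies in $\op{Ext}^1(X^*(Q),X^*(C_G))=\bigoplus_iH^1(K_i,X^*(C_G))$. This group vanishes by (2). As $G=(G'\times Z_G)/Z_{G'}$, we obtain a homomorphism $G\to\tilde G$ which is the identity on $G'$ and is compatible with the maps to $G_{\ad}$. It induces $\theta:C_G\to Q$, and identifies $G$ with the kernel of
\[\tilde G\times C_G\to Q,\qquad(g,c)\mapsto\nu(g)\theta(c)^{-1}.\]
Since $\tilde G\times C_G$ is special, $G$ is special if and only if
\begin{equation}\label{surj}\tag{$**$}
Q(K)=\nu(\tilde G(K))\cdot\theta(C_G(K))\quad\text{for all fields }K\supset k.
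\end{equation}
We have $\pi_1(G)=X_*(C_G)$ and $\pi_1(\tilde G)=X_*(Q)$. The map $X_*(Q)^{\Gamma_L}=\bigoplus_j\Z\to\bigoplus_j\Z/m_j$ is reduction. So $(3')$ for $L$ says that
\[X_*(Q)^{\Gamma_L}=\theta\bigl(X_*(C_G)^{\Gamma_L}\bigr)+\bigoplus_jd_j\Z.\]

Assume \eqref{surj} and take $K=L((t))$. For any torus $T$ the valuation gives a functorial surjection $T(K)\to X_*(T)^{\Gamma_L}$. A reduced norm over $L_j((t))$ from an $L_j$-algebra of index $d_j$ has valuation in $d_j\Z$, see \cite[proof of Lemma 4.3]{H}. Taking valuations in \eqref{surj} gives $(3')$.

Conversely assume $(3')$, and take $L=K_i$. Let $e$ be the cocharacter of $Q_L$ given by the diagonal factor of $K_i\otimes_kL$. Write $e=\theta\lambda+\mu$, with $\lambda\in X_*(C_G)^{\Gamma_L}$ and $\mu\in\bigoplus_jd_j\Z$. Let $N$ denote the norm from $K\otimes_kL$ to $K$ on points of tori. An element $x$ of the $i$-th factor $(K\otimes_kL)^*$ of $Q(K)$ satisfies
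\[x=N(e(x))=\theta(N(\lambda(x)))\cdot N(\mu(x)).\]
For an algebra of index dividing $d_j$, every $d_j$-th power is a reduced norm. Hence $\mu(x)\in\nu(\tilde G(K\otimes_kL))$, and $N(\mu(x))\in\nu(\tilde G(K))$ by \eqref{np}. This proves \eqref{surj}.
\end{proof}

\subsection{The classification over an arbitrary base}\label{arb}

\begin{proof}[Proof of the equivalences in Theorem \ref{main}]
By Proposition \ref{explicit}, (c) means that all fibres of $G$ are special. By Theorem \ref{fibres} it implies (a), (b) and (d). Each of (a) and (b) clearly implies (c).

Proposition \ref{saltman} shows that (d) implies (e). Assume (e), and let $K$ be a field over $S$. Then $G_K$ is a retract of an open subscheme $W$ of an affine space. By functoriality of pull-backs between smooth varieties, $\CH^j(G_K)$ is a direct summand of $\CH^j(W)$, which vanishes for $j>0$. So (e) implies (f), and (f) implies (c) by Proposition \ref{chow}.

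Finally, (a) implies (g). If (g) holds, every fibre of $G$ is a neighbourhood retract by Proposition \ref{pinch}, and (f) follows as before.
\end{proof}

For the equivalence of (a), (b), (d), (e) and (g), reductivity was needed only to know that $G$ is affine and that a fibre which is a neighbourhood retract is special. The latter holds for any affine algebraic group $G$ over a perfect field. Indeed, such a $G$ is smooth and connected, being a retract of an open subscheme of an affine space. Its unipotent radical $U$ is split and $G/U$ is affine, so $G\to G/U$ has a section as a morphism of schemes. The reductive group $G/U$ is then a neighbourhood retract, hence special, and so is $G$. This proves the claim made at the end of the introduction.

\subsection{The classification over a regular base}

The next proposition completes the proof of Theorem \ref{main}.

\begin{prop}
A reductive group scheme $G$ over a regular scheme $S$ is special if and only if its fibres at the generic points of $S$ are special.
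\end{prop}

\begin{proof}
By Theorem \ref{fibres}, it suffices to show that all fibres are special if the generic ones are. A regular system of parameters at $s\in S$ gives a chain of discrete valuation rings over $S$, in which the residue field of each is the fraction field of the next, leading from a generic point to $\kappa(s)$. So we may assume $S=\Spec O$, with $O$ a discrete valuation ring.

Let $K$ be an extension of the residue field. There is a complete discrete valuation ring $O'$ dominating $O$ with residue field $K$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. A $G$-torsor over $K$ lifts to $O'$ \cite[Theorem 2.1.6]{BC}. The lift is generically trivial by assumption, hence trivial by Theorem \ref{nis}.
\end{proof}

Regularity cannot be weakened to normality. Let $S=\Spec\mathbb R[x,y,z]/(x^2+y^2+z^2)$, and let $G=\SL_1(\mathbb H)_S$, where $\mathbb H$ is the algebra of Hamilton quaternions. The generic fibre is $\SL_2$, but the fibre at the vertex has a nontrivial torsor over $\mathbb R$.

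\section{Special tori}\label{sectori}

Over a normal base, Colliot-Th\'el\`ene's description of special tori is unchanged.

\begin{prop}
A torus $T$ over a connected normal noetherian scheme $S$ is special if and only if it is a direct factor of $R_{S'|S}(\Gm)$ for a finite \'etale $S$-scheme $S'$.
\end{prop}

\begin{proof}
The condition is sufficient by Theorem \ref{fibres}. Conversely, $T$ is isotrivial \cite[X, 5.16]{SGA3}, and the absolute Galois group $\Gamma$ of the function field surjects onto $\pi_1(S)$, with kernel $N$, say. If $T$ is special, its character lattice is a direct summand of a permutation $\Gamma$-lattice $P$ by Theorem \ref{hur}. It is then a direct summand of the permutation $\pi_1(S)$-lattice $P^N$.
\end{proof}

Without normality, both this description and Serre's theorem that special groups are linear break down, even over a local ring. Let $k$ be a field, and let $R$ be the local ring at the node of the curve obtained from $\mathbb A^1_k$ by identifying $0$ and $1$. Gluing copies of the normalization of $\Spec R$ into an infinite chain gives a connected \'etale $\Z$-torsor $\tilde S\to\Spec R$, as in \cite[X, 1.6]{SGA3}. For $M\in\GL_n(\Z)$, let $T_M$ be the twist of $\Gm^n$ by $\tilde S$, where the generator of $\Z$ acts on the character lattice by $M$.

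\begin{prop}
The torus $T_M$ is special for every $M$. For $M=-1$ it is not a direct factor of a quasitrivial torus. If $M$ has infinite order, it is not a closed subgroup of any $\GL_N$.
\end{prop}

\begin{proof}
A $\Z$-torsor over a field is trivial. So all fibres of $T_M$ are split, and Theorem \ref{fibres} applies. For $M=-1$, the \'etale fundamental group of $\Spec R$ acts on the character lattice through a nontrivial sign. The first cohomology group of this lattice is nonzero, while that of a permutation lattice vanishes. Finally, the weights of a faithful representation, pulled back to the connected scheme $\tilde S$, form a finite $M$-stable set of generators of $\Z^n$. Such a set exists only if $M$ has finite order.
\end{proof}

In the same way, twisting $\SL_n$, for $n\geq3$, by $\tilde S$ through the diagram automorphism gives a special $R$-group of outer type A. Thus conditions (1) and (2) in Theorem \ref{main}(c) must be imposed on the fibres: their analogues over the base are not necessary.

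\end{document}
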